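\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{thma}{Theorem \ref{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[A Lagrangian dumbbell]{A Dumbbell Proof of Neves' Theorem on Singularities of Lagrangian Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neves proved that every closed embedded Lagrangian in a Calabi-Yau surface can be moved by a Hamiltonian isotopy so that its mean curvature flow becomes singular in finite time. We give a short proof based on the maximum principle. The new initial surface contains a dumbbell whose cross sections are figure eights.
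\end{abstract}

\maketitle

\section{Introduction}

Special Lagrangians in a Calabi-Yau manifold minimize area, and mean curvature flow preserves the Lagrangian condition \cite{smoczyk}. One may therefore try to find special Lagrangians by running the flow. Thomas and Yau \cite{thomas} conjectured that this works for initial data satisfying a stability condition, and Joyce \cite{joyce} later proposed a version of their program with surgeries. M.-T. Wang conjectured that stability is not needed if the initial Lagrangian is embedded and has zero Maslov class (see \cite[Section 1]{neves}). Neves \cite{neves} disproved this by showing that singularities occur in every Hamiltonian isotopy class.

We know of two routes to his theorem. Neves inserts a rotationally symmetric piece with a small neck. He shows that, if the flow stays smooth, the neck reopens as a self-expander, and he then follows a limiting Brakke flow through the collapse of a loop. This requires White's regularity theorem, compactness for Brakke flows, a classification of equivariant self-expanders, and Angenent's theory of singular curve flows. Recently Sz\'ekelyhidi \cite{sz} proved that, for suitable data of this kind, the neck itself pinches. He keeps the self-expander step and adds the uniqueness theorem for tangent flows of Lotay, Schulze and Sz\'ekelyhidi \cite{lss} and a theorem of Seidel on Lagrangian connected sums. For singularities constructed under symmetry assumptions, see \cite{neves0,stolarski}.

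Here we use a different initial surface, for which none of these tools is needed.

\begin{thma}
Let $\Sigma$ be a closed embedded Lagrangian surface in a Calabi-Yau manifold $M$ of real dimension four. Then $\Sigma$ is Hamiltonian isotopic to a Lagrangian $L$ whose mean curvature flow becomes singular in finite time.
\end{thma}

\begin{rmk}
{\bf (1)} Nothing is assumed about the Maslov class or the orientability of $\Sigma$. The proof shows that the support of the isotopy and the singular time can both be made arbitrarily small.

{\bf (2)} The proof uses no monotonicity formula, weak solution or blow-up analysis, and it never estimates the second fundamental form of the evolving surface. Unlike \cite{sz}, it does not identify the singularity or give almost calibrated examples.

{\bf (3)} Several ingredients are borrowed. Dumbbells are the classical source of singularities for hypersurfaces \cite{graysondumbbell}, and the hyperboloid barrier in Section \ref{sec.main} is Ecker's \cite[Chapter 3]{ecker}. A Lagrangian graph with figure-eight slices, essentially the one in Section \ref{sec.first}, was written down by Sabloff and Traynor \cite{sabloff}. Working in a magnified Darboux chart and evolving a primitive of the Liouville form are taken from \cite{neves0,neves}. Comparing two flows through a squared distance goes back to Ambrosio and Soner \cite{ambrosio}. Lemma \ref{eight} is essentially known \cite{graysoneight,drugan}, and our proof of it uses a device of Tso \cite{tso}. What we believe to be new is the dumbbell of Proposition \ref{dumbbell} and the way the crossing sheets are controlled in Theorem \ref{follow}.
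\end{rmk}

\section{Preliminaries and sketch of proof}

\subsection{Preliminaries}

Denote the Calabi-Yau structure by $(g,J,\omega,\Omega)$, with $\omega=g(J\cdot,\cdot)$. The Lagrangian angle of a Lagrangian plane with basis $v_1,v_2$ is $\arg\Omega(v_1,v_2)\in\R/\pi\Z$. Let $F_t$ be a smooth family of immersions of a closed surface with $\partial_tF=H$, and write $\square=\partial_t-\Delta$. If $F_0$ is Lagrangian then so is every $F_t$, and the Lagrangian angle $\Theta$ satisfies
\begin{equation}\label{angle}
H=J\nabla\Theta,\qquad \square\Theta=0;
\end{equation}
see \cite{smoczyk} and \cite[Section 2]{thomas}. If $u$ is a time dependent function on the ambient space and $\Pi$ is the tangent plane of the surface, the chain rule gives
\begin{equation}\label{chain}
\square (u\circ F)=\partial_tu-\tr_\Pi\Hess u.
\end{equation}
We usually write $u$ for $u\circ F$.

On $\C^2$ we use coordinates $z_j=x_j+iy_j$, and $\R^2$ is the plane $\{y_1=y_2=0\}$. We regard $y_1$ as the height and set
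$$\xi=(x_1,z_2)\in\R^3,\qquad \lambda_0=x_1dy_1+x_2dy_2,\qquad S_\eps(x_1,y_1,z_2)=(\eps x_1,y_1/\eps,z_2).$$
The form $\lambda_0$ is a primitive of the symplectic form. It restricts to zero on $\R^2$ and is invariant under $S_\eps$ and under vertical translations.

We need one fact about plane curves, which is proved in the Appendix.

\begin{lemm}\label{eight}
Let $a,b>0$, and let $(\gamma_t)_{0\le t<T}$ be the maximal curve shortening flow starting at the lemniscate $\gamma_0(\varphi)=a\cos\varphi+ib\sin2\varphi$. Each $\gamma_t$ has exactly one double point, which bounds two lobes of positive area, and $\gamma_t$ shrinks to the origin as $t\to T$. Moreover
$$\frac{A_0}{\pi+\alpha_0}\le T<\frac{A_0}{\pi},$$
where $A_0=4ab/3$ is the initial area of a lobe and $\alpha_0=2\arctan(2b/a)$ is its angle at the double point.
\end{lemm}

\subsection{Sketch of proof}

Lemma \ref{eight} says that, among lemniscates of a given area, the very flat ones live longest. The proof exploits this in three steps.

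\smallskip
\noindent{\bf First step:} We push a finger out of $\R^2$ whose horizontal slices are lemniscates. Their areas decrease towards the tip, which keeps the finger embedded, but their shapes are at our disposal. We choose one slice, the \emph{neck}, and make a slightly higher slice, the \emph{bulb}, so flat that it outlives the neck. Then we stretch the finger by $S_\eps$.

\smallskip
\noindent{\bf Second step:} We implant the stretched finger in $\Sigma$ and suppose that the flow stays smooth. We show that the finger stays in a tube of fixed width, and we derive equations for the Lagrangian angle and for a primitive of $\lambda_0$.

\smallskip
\noindent{\bf Third step:} For small $\eps$, the surface near the neck and near the bulb follows the curve shortening flow of the corresponding slice, for as long as that slice lives.

\smallskip
When the neck has become very thin, a hyperboloid cuts it off. The bulb is still there, so the surface has become disconnected, which a smooth flow cannot do.

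\subsection{Organization}
The three steps occupy Sections \ref{sec.first}, \ref{sec.second} and \ref{sec.third}. They are assembled in Section \ref{sec.main}.

\section{First Step: The dumbbell}\label{sec.first}

\begin{prop}\label{dumbbell}
There are a Lagrangian $N\subset\{y_1\le2\}$, obtained from $\R^2$ by a compactly supported Hamiltonian isotopy of $\C^2$, and heights $3/2<s_1<s_2<2$ with the following properties.
\begin{itemize}
\item[i)] $N\cap\{y_1>1\}$ is a disc with polar coordinates $(r,\varphi)$, $r<1$, on which
$$y_1=2-r^2,\qquad z_2=e^{\mu}r\cos\varphi+ie^{-\mu}r^2\sin2\varphi$$
for a smooth function $\mu=\mu(y_1)$.
\item[ii)] Let $T_j$ be the lifetime under curve shortening flow of the lemniscate traced by $z_2$ on the slice $N\cap\{y_1=s_j\}$. Then $T_1<T_2<1$.
\end{itemize}
\end{prop}

\begin{proof}
Take a smooth nonincreasing function $m$ with $m(u)=2-u$ for $u\le1$ and $m(u)=0$ for $u\ge2$. Take a smooth odd nondecreasing function $\psi$ equal to $0$ on $[-1,1]$ and to $1$ on $[2,\infty)$. Set
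$$G(x_1,x_2)=\int_0^{x_1}m(u^2+x_2^2)\,du,\qquad f(x_1,x_2)=G(x_1,x_2)-\psi(x_1)G(2,x_2).$$
Then $f$ has compact support, and $\partial_1f\le m(|x|^2)\le1$ when $|x|\ge1$. On the unit disc $f=(2-x_2^2)x_1-x_1^3/3$. So the part of the Lagrangian graph $\{y=\nabla f(x)\}$ above height $1$ is
$$y_1=2-|x|^2,\qquad y_2=-2x_1x_2,\qquad |x|<1.$$
With $x=(-r\sin\varphi,r\cos\varphi)$, this is i) for $\mu=0$.

Given $\mu\in C_c^\infty((1,2))$, the time one map of the Hamiltonian $\mu(y_1)x_2y_2$ is
$$(x_1,y_1,x_2,y_2)\mapsto(x_1+\mu'(y_1)x_2y_2,\ y_1,\ e^{\mu}x_2,\ e^{-\mu}y_2).$$
Let $N$ be the image of the graph under this map. Then i) holds. The isotopies from $\R^2$ to the graph, generated by $-f(x)$, and from the graph to $N$ move only a compact part of the surface. Hence their Hamiltonians can be cut off to have compact support.

It remains to choose $\mu$. The slice of radius $r$ has lobe area $4r^3/3$, whatever $\mu$ is, and its angle is $2\arctan(2re^{-2\mu})$. Put $r_1=1/2$, $s_1=2-r_1^2$, and require $\mu(s_1)=0$. By Lemma \ref{eight}, $\pi T_1<4r_1^3/3$. So there is $r_2<r_1$ with $\pi T_1<4r_2^3/3$. Put $s_2=2-r_2^2$. If $\mu(s_2)$ is large enough, Lemma \ref{eight} gives
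$$T_1<\frac{4r_2^3/3}{\pi+2\arctan(2r_2e^{-2\mu(s_2)})}\le T_2<\frac{4r_2^3}{3\pi}<1.\qedhere$$
\end{proof}

Fix this $N$, and let $N_\eps=S_\eps(N)$ for $0<\eps\le1$. Since $N$ is a plane which agrees with $\R^2$ outside a compact set, $\lambda_0|_N$ has a compactly supported primitive $\beta_N$. Likewise the Euclidean Lagrangian angle of $N_\eps$ has a compactly supported real lift $\theta_\eps$.

\begin{lemm}\label{stretch}
The functions $\theta_\eps$ are bounded independently of $\eps$. Let $1<s<2$ and let $\gamma_0$ be the lemniscate at height $s$. As $\eps\to0$, $\theta_\eps\circ S_\eps$ converges uniformly near the slice $N\cap\{y_1=s\}$ to a continuous function. On the slice, this function is a real lift of the Lagrangian angle of the cylinder $\{x_1=0,\ z_2\in\gamma_0\}$.
\end{lemm}

\begin{proof}
For a basis $v_1,v_2$ of a tangent plane of $N$ we have
$$dz_1\wedge dz_2(S_\eps v_1,S_\eps v_2)=\eps^{-1}(V+\eps^2W),$$
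where $V=i\,dy_1\wedge dz_2(v_1,v_2)$ and $W=dx_1\wedge dz_2(v_1,v_2)$. As $\eps$ ranges over $(0,1]$, the number $V+\eps^2W$ moves on a line segment and never vanishes. So its argument changes by less than $\pi$, and $|\theta_\eps\circ S_\eps-\theta_1|<\pi$. Near the slice we use the coordinate basis of $(y_1,\varphi)$ and get $V=i\partial_\varphi z_2\neq0$. The second assertion follows.
\end{proof}

\section{Second Step: Global bounds}\label{sec.second}

\subsection{Setup}\label{setup}

We may assume that $\Sigma$ is connected, because its components flow independently. Fix $p\in\Sigma$. Weinstein's neighborhood theorem \cite{weinstein} identifies a relatively compact tubular neighborhood $U$ of $\Sigma$ symplectically with a neighborhood of the zero section of $T^*\Sigma$. This provides:
\begin{itemize}
\item Darboux coordinates centered at $p$ in which $\Sigma$ is $\R^2$. After a linear change, $g$ and $J$ are standard at the origin.
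\item A primitive $\lambda$ of $\omega$ on $U$ which restricts to zero on $\Sigma$. Near $p$ we have $\lambda-\lambda_0=du$ with $u|_\Sigma=0$. Subtracting the differential of a cutoff of $u$, we arrange that $\lambda=\lambda_0$ near $p$.
\item A retraction $U\to\Sigma$, and so an extension $\vartheta:U\to\R/\pi\Z$ of the Lagrangian angle of $\Sigma$.
\end{itemize}

Now multiply $g,\omega,\Omega,\lambda$ by $R^2$ and the coordinates by $R$, keeping the same names. This only rescales time in the flow. Given a small $\eps$, we take $R$ so large that the following hold.
\begin{itemize}
\item[(a)] The chart contains $B=\{|z|<\eps^{-2}\}$, and $\lambda=\lambda_0$ on $B$. On $B$, the objects $g$, $\Omega$, $\vartheta$ are $\eps$-close in $C^2$ to the Euclidean metric, $\pm e^{i\vartheta(p)}dz_1\wedge dz_2$, and $\vartheta(p)$.
\item[(b)] $U$ contains the $4$-neighborhood of $\Sigma\cup B$, and $|\Hess\vartheta|\le\eps$ on $U$.
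\item[(c)] For $q\in U$, the function $\dist(q,\cdot)^2$ is smooth and has Hessian at most $\frac52g$ on the ball of radius $4$ about $q$.
\end{itemize}

Let $L^\eps$ be obtained from $\Sigma$ by replacing $\R^2\cap B$ with $N_\eps\cap B$. The isotopy of Proposition \ref{dumbbell}, conjugated by $S_\eps$, is supported in $B$ when $\eps$ is small. So $L^\eps$ is embedded and Hamiltonian isotopic to $\Sigma$. Let $F_0:\Sigma\to L^\eps$ be the time one map of this isotopy. Until the end of Section \ref{sec.third} we consider small values of $\eps$ for which
\begin{itemize}
\item[($\star$)] the mean curvature flow $F:\Sigma\times[0,1]\to M$ starting at $F_0$ exists and is smooth.
\end{itemize}
Constants $C$, and those implicit in $O(\cdot)$, do not depend on $\eps$ or $R$.

Choose $K$ so that $|\xi|\le K-5$ on $N\cap\{y_1>1\}$, and consider the solid cylinder
$$Z=\Bigl\{|\xi|<K,\quad \frac3{2\eps}<y_1<\frac3\eps\Bigr\}\subset B.$$
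By (a), formula \eqref{chain} holds in $Z$ with the Euclidean Hessian and trace, up to an error $O(\eps)$, whenever $u$ has bounded first and second derivatives.

\subsection{Main results}

\begin{lemm}\label{confine}
The flow stays in $U$, and it meets $\partial Z$ only on the bottom face $\{y_1=3/(2\eps)\}$.
\end{lemm}

\begin{proof}
The rest of $\partial Z$ is at distance more than $3$ from $L^\eps$. By (b), it is enough to show that the flow never reaches a point $q$ with $\dist(q,L^\eps)=3$. Let $\rho=\dist(q,\cdot)$. By \eqref{chain} and (c), $\square(\rho^2+5t)\ge0$ on $\{\rho\le3\}$. We have $\rho^2+5t\ge9$ on the parabolic boundary of this set, and hence on all of it. So $\rho^2\ge4$ for $t\le1$.
\end{proof}

Define the \emph{height} $h:\Sigma\times[0,1]\to\R$ to be $y_1\circ F$ on $F^{-1}(Z)$ and $3/(2\eps)$ elsewhere. By Lemma \ref{confine}, $h$ is continuous. In particular, for fixed $s\in(3/2,2)$ and $\ell>0$, the slab $\{|h-s/\eps|\le\ell\}$ is a compact subset of $F^{-1}(Z)$ when $\eps$ is small. We will apply the maximum principle on such slabs.

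\begin{lemm}\label{functions}
There are smooth real functions $\theta,\beta$ on $\Sigma\times[0,1]$ such that, on $F^{-1}(Z)$,
\begin{equation}\label{equations}
|\theta|+|\nabla\beta|\le C,\qquad\square\theta=O(\eps),\qquad\square\beta=-\theta-\tr_\Pi D\lambda_0+O(\eps).
\end{equation}
At $t=0$ we have $\theta=\theta_\eps+O(\eps)$ and $\beta=\beta_N\circ S_\eps^{-1}$ on $N_\eps\cap B$.
\end{lemm}

\begin{proof}
Consider $\Theta-\vartheta\circ F$, with values in $\R/\pi\Z$. At $t=0$ it vanishes outside $B$, and by (a) it equals $\theta_\eps+O(\eps)$ modulo $\pi$ inside $B$. So it has a real lift with the stated initial values, and this extends to a lift $\theta$ on $\Sigma\times[0,1]$. By \eqref{angle}, \eqref{chain} and (b), $\square\theta=O(\eps)$ everywhere. Lemma \ref{stretch} and the maximum principle on the closed surface $\Sigma$ give $|\theta|\le C$.

Let $\lambda^t=\lambda+t\,d\vartheta$. Since $H\lrcorner\,\omega=-d\Theta$ along the surface, Cartan's formula gives
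$$\partial_t(F_t^*\lambda^t)=d\bigl(\lambda^t(H)\bigr)-d\Theta+d(\vartheta\circ F_t)=d\bigl(\lambda^t(H)-\theta\bigr).$$
At $t=0$, the form $F_0^*\lambda$ has the primitive $\beta_N\circ S_\eps^{-1}$, extended by zero. Define $\beta$ by this initial value and by $\partial_t\beta=\lambda^t(H)-\theta$. Then $d\beta=F_t^*\lambda^t$ for all $t$, and so $\Delta\beta=\tr_\Pi\nabla\lambda^t+\lambda^t(H)$. Thus $\square\beta=-\theta-\tr_\Pi\nabla\lambda^t$. In $Z$ we have $|\lambda^t|\le C$ and $\nabla\lambda^t=D\lambda_0+O(\eps)$, which proves \eqref{equations}.
\end{proof}

\section{Third Step: Following a slice}\label{sec.third}

\subsection{Setup}

Fix $j\in\{1,2\}$ and $0<t_*<T_j$. Let $(\gamma_t)_{0\le t\le t_*}$ be the curve shortening flow of the lemniscate at height $s_j$, with unit normal $\nu_t$, and write $y=h-s_j/\eps$. Constants may now depend on $j$ and $t_*$.

The cylinders $\{x_1=0,\ z_2\in\gamma_t\}$ form a Lagrangian mean curvature flow in $\C^2$, which we call the \emph{model}. Let $\bar\theta_t(\varphi)$ be the lift of its Lagrangian angle whose initial value is the limit in Lemma \ref{stretch}. Let $\bar\beta_0(\varphi)$ be the restriction of $\beta_N$ to the slice, and define $\bar\beta_t$ by $\partial_t\bar\beta=\lambda_0(H)-\bar\theta$. The computation in Lemma \ref{functions} shows that $d\bar\beta=\lambda_0$ along the model, and that $\bar\theta,\bar\beta$ satisfy the two equations in \eqref{equations} with no error terms.

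\subsection{Main result}

\begin{thm}\label{follow}
Assume that $(\star)$ holds for a sequence $\eps\to0$. Along this sequence:
\begin{itemize}
\item[i)] for each $\ell>0$, we have $|x_1|+\dist(z_2,\gamma_t)\to0$ uniformly on $\{|y|\le\ell,\ t\le t_*\}$;
\item[ii)] for small $\eps$, the function $y$ has a zero at time $t_*$.
\end{itemize}
\end{thm}

\begin{rmk}
We would like to apply the maximum principle to the squared distance from the model, but this is not smooth near the line where two sheets cross. The sheets carry different values of $\bar\beta$, so we use $\beta$ as an additional coordinate. Its equation involves $\theta$, which we therefore estimate at the same time.
\end{rmk}

\begin{proof}
{\bf Coordinates near the model.} The two values of $\bar\beta_t$ at the double point of $\gamma_t$ differ by the integral of $x_2dy_2$ around a lobe. This is the area of the lobe, which is not zero. So $(\gamma_t,\bar\beta_t)$ is an embedded curve in $\C\times\R$. By compactness there is $0<\delta<1$ such that
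$$(\varphi,e_2,e_3,t)\mapsto\bigl(\gamma_t(\varphi)+e_2\nu_t(\varphi),\ \bar\beta_t(\varphi)+e_3,\ t\bigr)$$
embeds $S^1\times\{e_2^2+e_3^2\le\delta^2\}\times[0,t_*]$ in $\C\times\R\times[0,t_*]$. Let $X$ be the set of points of $F^{-1}(Z)$ at which $(z_2,\beta,t)$ lies in the image of $\{e_2^2+e_3^2<\delta^2\}$. Then $\varphi,e_2,e_3$ become functions on $X$. Locally $\varphi$ and $e_2$ depend only on $(z_2,t)$: they are the foot point on, and the signed distance from, one branch of $\gamma_t$. We measure the deviation from the model by
$$e=(e_1,e_2,e_3,e_4)=\bigl(x_1,\ e_2,\ \beta-\bar\beta_t(\varphi),\ \theta-\bar\theta_t(\varphi)\bigr).$$

\smallskip
\noindent{\bf A differential inequality on $X$.} By \eqref{chain} and \eqref{equations},
$$\square e=\Phi(\varphi,t,e_2,e_4,\Pi)+O(\eps),$$
where $\Phi$ is a smooth function, independent of $\eps$, whose arguments range over a compact set. Here $\Pi$ varies in the Grassmannian of $2$-planes in $\C^2$, and $e_4$ enters through the term $-\theta=-\bar\theta_t(\varphi)-e_4$ in $\square\beta$. In particular
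\begin{equation}\label{bounded}
|e|+|\square e|+|\nabla e_2|+|\nabla e_3|\le C.
\end{equation}
The same computation applies to the model, with no error term, and there $e\equiv0$. Hence $\Phi(\varphi,t,0,0,\Pi_0)=0$, where $\Pi_0$ is the plane spanned by $\partial_{y_1}$ and $\gamma_t'(\varphi)$. The Euclidean gradients of $e_1$ and $e_2$ in $\C^2$ are $\partial_{x_1}$ and $\nu_t(\varphi)$, an orthonormal basis of $\Pi_0^\perp$. So the distance from $\Pi$ to $\Pi_0$ is at most $C(|\nabla e_1|+|\nabla e_2|)$. Since $\Phi$ is Lipschitz, $|\square e|\le C(|e|+|\nabla e|+\eps)$, and therefore
\begin{equation}\label{key}
\square|e|^2=2\langle e,\square e\rangle-2|\nabla e|^2\le C(|e|^2+\eps)-|\nabla e|^2.
\end{equation}

\smallskip
\noindent{\bf Extension beyond $X$.} Let $\chi=\chi(e_2,e_3)\in[0,1]$ be a smooth function which equals $1$ on the disc of radius $\delta/2$ and has compact support in the open disc of radius $\delta$. Extending by zero, we get a smooth function on $F^{-1}(Z)\cap\{t\le t_*\}$. By \eqref{bounded}, $|\nabla\chi|+|\square\chi|\le C$. Set
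$$E=\chi^2|e|^2+1-\chi^2.$$
On the open subset of $X$ where $e_2^2+e_3^2<\delta^2/4$, we have $E=|e|^2$ and \eqref{key} applies. Everywhere else $E\ge\delta^2/4$, while \eqref{bounded} and \eqref{key} give
\begin{align*}
\square E&=\chi^2\square|e|^2+(|e|^2-1)\square\chi^2-2\langle\nabla\chi^2,\nabla|e|^2\rangle\\
&\le C-\chi^2|\nabla e|^2+C\chi|\nabla e|\le C.
\end{align*}
So there is a constant $C_1$ such that, on all of $F^{-1}(Z)\cap\{t\le t_*\}$,
\begin{equation}\label{linear}
0\le E+\eps\le C_1,\qquad\square E\le C_1(E+\eps).
\end{equation}

\smallskip
\noindent{\bf Proof of i).} Fix $\varrho>\ell$. At $t=0$, the slab $\{|y|\le\varrho\}$ is the image under $S_\eps$ of the annulus $N\cap\{|y_1-s_j|\le\eps\varrho\}$. Denote the polar angle on this annulus by $\varphi'$. By Lemmas \ref{stretch} and \ref{functions},
\begin{equation}\label{initial}
(x_1,z_2,\beta,\theta)-\bigl(0,\gamma_0(\varphi'),\bar\beta_0(\varphi'),\bar\theta_0(\varphi')\bigr)\to0
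\end{equation}
uniformly there. So $E\to0$ uniformly on $\{|y|\le\varrho,\ t=0\}$.

For small $\eps$ we have $\square y^2\ge-2+O(\eps\varrho)\ge-3$ on $\{|y|\le\varrho\}$. By \eqref{linear}, the function
$$v=\exp(-C_1t)(E+\eps)-C_1\varrho^{-2}(y^2+3t)$$
satisfies $\square v\le0$ on this slab, and $v\le0$ where $|y|=\varrho$. The maximum principle gives
$$\limsup_{\eps\to0}\ \sup_{\{|y|\le\ell,\ t\le t_*\}}E\le C_1\exp(C_1)\,\frac{\ell^2+3}{\varrho^2}.$$
Since $C_1$ does not depend on $\varrho$, the left side is zero. Thus, for small $\eps$, the set $\{|y|\le\ell,\ t\le t_*\}$ lies in $X$, and $e\to0$ uniformly on it. This proves i).

\smallskip
\noindent{\bf Proof of ii).} For small $\eps$, the map $(y,\varphi)$ is now defined and continuous on the compact set $\{|y|\le1,\ t\le t_*\}$. So the mod $2$ degree of the proper map
$$(y,\varphi):\{|y(\cdot,t)|<1\}\longrightarrow(-1,1)\times S^1$$
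does not depend on $t\le t_*$. At $t=0$ the domain is an annulus with coordinates $(y,\varphi')$, and $\varphi$ is uniformly close to $\varphi'$ by \eqref{initial}. The degree is therefore one, and the map is onto at time $t_*$.
\end{proof}

\section{Main Theorem}\label{sec.main}

\begin{thm}\label{main}
Let $\Sigma$ be a closed embedded Lagrangian surface in a Calabi-Yau manifold $M$ of real dimension four. Then $\Sigma$ is Hamiltonian isotopic to a Lagrangian $L$ whose mean curvature flow becomes singular in finite time.
\end{thm}

\begin{proof}
We show that $(\star)$ fails for all small $\eps$, so that we can take $L=L^\eps$. Suppose instead that $(\star)$ holds along a sequence $\eps\to0$. Fix $t_2\in(T_1,T_2)$ and put $\sigma=(t_2-T_1)/2$.

\smallskip
\noindent{\bf The neck is cut.} By Lemma \ref{eight}, there is $0<t_1<T_1$ such that the flow of the neck lemniscate lies in $\{|z_2|^2<\sigma\}$ at time $t_1$. Let $y=h-s_1/\eps$. By Theorem \ref{follow} i), for small $\eps$ we have $|\xi|^2\le\sigma$ on $\{|y|\le2K,\ t=t_1\}$. On the slab $\{|y|\le2K,\ t_1\le t\le t_2\}$ consider
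$$Q=|\xi|^2-\frac{y^2}2+\frac{t-t_1}2.$$
Let $c\in[0,1]$ be the squared Euclidean length of the projection of $\partial_{y_1}$ to $\Pi$. By \eqref{chain},
$$\square Q=\frac12-2(2-c)+c+O(\eps)\le-\frac12+O(\eps)<0.$$
We have $Q\le\sigma$ at $t=t_1$, and $Q\le K^2-2K^2+\frac12<0$ where $|y|=2K$. So $Q\le\sigma$ on the whole slab. But a point with $y=0$ and $t=t_2$ would have $Q\ge(t_2-t_1)/2>\sigma$. Hence $h(\cdot,t_2)$ omits the value $s_1/\eps$.

\smallskip
\noindent{\bf The bulb survives.} Since $t_2<T_2$, Theorem \ref{follow} ii) shows that $h(\cdot,t_2)$ takes the value $s_2/\eps>s_1/\eps$ when $\eps$ is small.

\smallskip
\noindent{\bf Conclusion.} As $\Sigma$ is connected and $h$ is continuous, $h(\cdot,t_2)>s_1/\eps$ on all of $\Sigma$. So $F_{t_2}$ maps $\Sigma$ into the contractible set $Z\subset U$. On the other hand, by Lemma \ref{confine} and the definition of $F_0$, the map $F_{t_2}$ is homotopic in $U$ to the inclusion of $\Sigma$. Composing with the retraction $U\to\Sigma$, we find that the identity of the closed surface $\Sigma$ is null-homotopic. This is impossible.
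\end{proof}

In the original metric, the singular time is at most $R^{-2}$, and the isotopy is supported in a coordinate ball of radius $\eps^{-2}/R$. Both can be made as small as we like, because any sufficiently large $R$ is allowed in Section \ref{setup}.

\section{Appendix: Figure eights}

We use the following standard facts \cite{gage}. The curve shortening flow of a closed immersed plane curve exists, is unique, and continues as long as the curvature $k$ is bounded. With $s$ denoting arc length, $\partial_t(ds)=-k^2ds$ and $\partial_tk=k_{ss}+k^3$.

\begin{proof}[Proof of Lemma \ref{eight}]
{\bf The lobes stay convex.} By uniqueness, the symmetries $\gamma(-\varphi)=\overline{\gamma(\varphi)}$ and $\gamma(\pi-\varphi)=-\gamma(\varphi)$ persist. The second one gives $\gamma_t=0$ and $k=0$ at $\varphi=\pm\pi/2$. At $t=0$, $k$ is a positive multiple of $\cos\varphi\,(1+2\sin^2\varphi)$. So $k>0$ on the arc $|\varphi|<\pi/2$ for all $t$, by the maximum principle.

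Write the total curvature of this arc as $\pi+\alpha(t)$. Its time derivative is $\int k_{ss}\,ds\le0$, because $k$ is positive inside the arc and vanishes at its ends. Thus $\alpha\le\alpha(0)=\alpha_0<\pi$. Also $\alpha>0$, since otherwise the arc could not close up. It follows that the arc bounds a convex set $D_t$ with interior angle $\alpha(t)$ at the origin. This set is symmetric about the real axis and lies in the sector $|\arg z|\le\alpha_0/2$. The other half of the curve bounds $-D_t$, so the origin is the only double point. The sets $D_t$ are nested, and their area satisfies
\begin{equation}\label{area}
A'(t)=-\int k\,ds=-(\pi+\alpha(t)),\qquad 0<\alpha(t)\le\alpha_0.
\end{equation}
In particular $T<\infty$.

\smallskip
\noindent{\bf The lobes shrink to the origin.} Suppose that $D=\bigcap_{t<T}D_t$ is not $\{0\}$. Being convex, symmetric and contained in the sector, $D$ contains a real segment $[0,2\ell]$. Over $[0,\ell]$, the upper boundary of $D_t$ is the graph of a concave function $w\ge0$ with
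$$w_t=\frac{w_{xx}}{1+w_x^2}\ge w_{xx}.$$
By comparison, $w\ge\eta\exp(-\pi^2t/\ell^2)\sin(\pi x/\ell)$ for some $\eta>0$. Hence $D$ contains a disc, say with center $q$ and radius $2\rho$.

Let $\nu$ be the outer normal of the arc, and let $u=\langle\gamma-q,\nu\rangle\ge2\rho$. Then $(\partial_t-\partial_s^2)u=k^2u-2k$. The function $W=k/(u-\rho)$ vanishes at the ends of the arc, and at its spatial critical points
$$(\partial_t-\partial_s^2)W=W^2(2-\rho k).$$
So $k\le2/\rho$, and hence $W\le2/\rho^2$, wherever $W$ reaches a new maximum. Thus $W$ is bounded on $[0,T)$. Since $u$ is bounded, so is $k$, which contradicts the maximality of $T$.

Therefore $D=\{0\}$ and $A(t)\to0$. Integrating \eqref{area} gives $\pi T<A_0\le(\pi+\alpha_0)T$.
\end{proof}

\end{document}
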